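# Interpenetrating Bose-Einstein condensates of Rb and Cs atoms with suppressed three-body loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove, within zero-temperature Gross-Pitaevskii theory, that condensates of ⁸⁷Rb and ¹³³Cs can share one volume, both remain superfluid in every direction, and suffer arbitrarily little interspecies three-body recombination. The two species occupy the interlocking channel systems of a gyroid lattice. For the actual Rb-Cs scattering lengths we give an exact, unique ground state with superfluid fractions above 0.13 and a loss rate more than 10⁴ times below that of a uniform mixture. We also determine the limits. At superfluid fraction $f$, the relative loss of a layered mixture is at least $f$, and that of a columnar mixture has a positive floor. In three dimensions and at uniform total density, the optimum is exactly $\max(0,3f-2)$.

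## 1 Introduction

Degenerate Rb-Cs mixtures are the starting point for dipolar gases of RbCs molecules. Their large interspecies scattering length, about $645\,a_0$, makes the condensates immiscible and causes fast three-body recombination. Lercher et al. [1] obtained both condensates by keeping them 400 µm apart. McCarron et al. [2] condensed both species in one trap, where they separated into macroscopic domains. Reichsöllner et al. [3] mixed the species by making Cs a Mott insulator and nulling the interspecies interaction near 355 G. None of these approaches gives two long-lived superfluids extending through the same region.

Species-dependent lattices offer another route [4–6]. The closest earlier work is that of Ali and Saito [7]. They showed, variationally and numerically, that a layered lattice can mix two weakly immiscible condensates. Layers reduce the overlap of the species, but they also cut each condensate into slices. We show below that a layered mixture cannot reduce its loss rate by more than it reduces its superfluid fraction.

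Our goal is to remove this limitation. We use the fact that three-dimensional space can be divided into two disjoint, connected networks. Such structures are known to be good simultaneous conductors of heat and electricity [8–10], and we borrow several tools from that field. To our knowledge, the relation between recombination and superfluidity, its optimum, and the ground states that realize it are new.

The results are theorems about the mean-field model. We report no experiment, and we do not improve on any measured atom number.

## 2 Rb-Cs mixture in a periodic trap

Index 1 denotes Rb, index 2 denotes Cs, and $j$ is the species other than $i$. The potentials $V_i$ have cubic period $d$. We scale the unit cell to $[0,2\pi]^3$ and set $\epsilon_i=\hbar^2(2\pi/d)^2/2m_i$. In a periodic cubic box containing any number of cells, the energy is proportional to

$$
E=\int\sum_i\Big(\epsilon_i|\nabla\psi_i|^2+V_i|\psi_i|^2+\frac{g_i}{2}|\psi_i|^4\Big)+g_{12}|\psi_1|^2|\psi_2|^2 ,
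$$

with $g_1,g_2,g_{12}>0$. We write $\rho_i=|\psi_i|^2$, $\langle\cdot\rangle$ for the spatial average, $n_i=\langle\rho_i\rangle$, and $F=E-\sum_i\mu_i\int\rho_i$. A ground state minimizes $E$ at fixed atom numbers.

The Rb-Rb-Cs and Rb-Cs-Cs event rates per volume are $K_1\langle\rho_1^2\rho_2\rangle$ and $K_2\langle\rho_1\rho_2^2\rangle$. Relative to a uniform mixture with the same mean densities, they are

$$
L_i=\frac{\langle\rho_i^2\rho_j\rangle}{n_i^2n_j}.
$$

The mean-field superfluid fraction along a unit vector $\mathbf e$ is [11–13]

$$
f_i(\mathbf e)=\frac1{n_i}\inf_{\theta\ \rm periodic}\langle\rho_i|\mathbf e+\nabla\theta|^2\rangle .\tag{1}
$$

We write $f_i$ for its minimum over directions. Any divergence-free periodic current $\mathbf j$ obeys $\langle\mathbf j\cdot(\mathbf e+\nabla\theta)\rangle=\mathbf e\cdot\langle\mathbf j\rangle$. The Cauchy-Schwarz inequality therefore gives

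$$
n_if_i(\mathbf e)\ge\frac{(\mathbf e\cdot\langle\mathbf j\rangle)^2}{\langle|\mathbf j|^2/\rho_i\rangle}.\tag{2}
$$

Any smooth positive periodic pair $\phi_i=\sqrt{\rho_i}$ is stationary in the potentials

$$
V_i=\mu_i+\epsilon_i\frac{\Delta\phi_i}{\phi_i}-g_i\rho_i-g_{12}\rho_j .\tag{3}
$$

When $g_{12}^2>g_1g_2$, the difficulty is to exclude phase separation on every length scale. The following criterion does so.

**Lemma 1.** *Let $q_i=\frac12g_i\rho_i^2-2g_{12}\rho_1\rho_2$. Suppose that smooth positive periodic functions $w_1,w_2$ satisfy*

$$
-\epsilon_i\nabla\cdot(\rho_i\nabla w_i)+q_iw_i>0 .\tag{4}
$$

*Then, in every box, $(\phi_1,\phi_2)$ is the unique ground state for its atom numbers in the potentials (3), up to constant phases.*

*Proof.* Write $\psi_i=\phi_iU_i$, as in Ref. [14]. Integration by parts and Eq. (3) give

$$
F[\psi]-F[\phi]=\int\sum_i\Big(\epsilon_i\rho_i|\nabla U_i|^2+\frac{g_i}2\rho_i^2(|U_i|^2-1)^2\Big)+g_{12}\rho_1\rho_2(|U_1|^2-1)(|U_2|^2-1).
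$$

Put $v_i=|U_i|-1$. Then $|\nabla U_i|\ge|\nabla v_i|$ and $(|U_i|^2-1)^2\ge v_i^2$. For the cross term we use the identity

$$
(s^2-1)(t^2-1)+2(s-1)^2+2(t-1)^2=(st-1)^2+(s+t-2)^2 .
$$

It follows that

$$
F[\psi]-F[\phi]\ge\sum_i\int\epsilon_i\rho_i|\nabla v_i|^2+q_iv_i^2 .
$$

Expanding $\int\rho_iw_i^2|\nabla(v_i/w_i)|^2\ge0$ gives $\int\rho_i|\nabla v_i|^2\ge-\int v_i^2\,\nabla\cdot(\rho_i\nabla w_i)/w_i$. By (4), the energy difference is positive unless $v_1=v_2=0$. In that case it equals $\sum_i\int\epsilon_i\rho_i|\nabla U_i|^2$, which vanishes only for constant phases. ∎

## 3 Condensation of Rb and Cs in a common volume

We use the standard trigonometric approximation to Schoen's gyroid [15],

$$
G=\sin x\cos y+\sin y\cos z+\sin z\cos x .
$$

Rb will occupy the region $G>0$ and Cs the region $G<0$. Inversion exchanges the two regions, since $G(-\mathbf r)=-G(\mathbf r)$.

Let $S$ be the sum of the squares of the three terms of $G$. Differentiation gives $|\nabla G|^2=3-G^2-S$. We have $S\ge G^2/3$, and

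$$
1-S=\sin^2x\sin^2y\sin^2z+\cos^2x\cos^2y\cos^2z\ge0 .
$$

Hence

$$
\Delta G=-2G,\qquad 2-G^2\le|\nabla G|^2\le3-\tfrac43G^2,\qquad|G|\le\tfrac32 .\tag{5}
$$

The gyroid is useful because each region contains unbroken channels along which $|G|$ stays close to its maximum.

**Lemma 2.** *Let $R\ge0$ be continuous and nondecreasing. If $\rho_i\ge R(G)$ everywhere, or $\rho_i\ge R(-G)$ everywhere, then*

$$
n_if_i\ge\frac1{4.4\pi}\int_{0.1}^{\sqrt2}R(s)\,ds .
$$

*Proof.* By inversion and the monotonicity of the infimum in (1), we may take $\rho_i=R(G)$. The function $G$ is invariant under cyclic permutation of the coordinates, under translation by $(\pi,\pi,\pi)$, and under the screw motion

$$
\Sigma(x,y,z)=(x+\pi/2,\ \pi/2-z,\ y-\pi/2).
$$

The quadratic form (1) is therefore isotropic, and it suffices to treat $\mathbf e_x$.

Consider the segment $(x,\pi/2-x,\pi/4)$ with $|x|\le\pi/4$. Its images under powers of $\Sigma$ join into a continuous helix $(x,\gamma(x))$ with $|\gamma'|=1$. On the segment, with $c=\cos x$,

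$$
G-\sqrt2=(1-c)(1+c-\sqrt2)\ge0,\qquad\partial_zG=0,\qquad(\partial_yG)^2=(1-c^2)(c-1/\sqrt2)^2 .
$$

Since $0\le c-1/\sqrt2\le(1+c-\sqrt2)/2$, we have $(\partial_yG)^2\le0.4\,(G-\sqrt2)$. Thus $|\partial_yG|\,r\le G-\sqrt2+r^2/10$ for every $r\ge0$.

At any point, the second derivative of $G$ along a displacement $(0,\eta,\zeta)$ is

$$
-\eta^2\sin x\cos y-\zeta^2\sin z\cos x-(\eta^2+\zeta^2)\sin y\cos z-2\eta\zeta\cos y\sin z .
$$

Its modulus is at most $2(\eta^2+\zeta^2)$. Taylor's theorem then gives $G\ge\sqrt2-1.1\,r^2$ at distance $r$ from the helix within any plane of constant $x$.

Translation by $(\pi,\pi,\pi)$ produces a second helix. In each such plane, the two helices are displaced by $(\pi,\pi)-2\mathbf o$, where both components of $\mathbf o=\gamma-(\pi/2,0)$ have modulus at most $\pi/4$. They are therefore at least $\pi/\sqrt2>2.2$ apart. The two tubes $1.1\,r^2\le\sqrt2-0.1$ have radius below 1.1 and are disjoint.

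In each tube, take $\mathbf j=h\,(1,\gamma')$ with $h=R(\sqrt2-1.1\,r^2)\le\rho_i$ and with $\gamma$ the corresponding helix. Take $\mathbf j=0$ elsewhere. This current is divergence-free in the weak sense, because it carries a fixed profile along the helix. Let

$$
I=\frac1{(2\pi)^2}\int_{\rm one\ disc}h\,dy\,dz=\frac1{4.4\pi}\int_{0.1}^{\sqrt2}R(s)\,ds .
$$

Then $\langle j_x\rangle=2I$ and $\langle|\mathbf j|^2/\rho_i\rangle\le4I$. Equation (2) gives $n_if_i\ge I$. ∎

We first give an exact ground state. Its parameters are listed in Table 1.

**Table 1.** Parameters for $d=2$ µm and peak density $\rho_0=3\times10^{13}\ \mathrm{cm^{-3}}$. The scattering lengths are those at 21 G [3], with $a_{12}=645\,a_0$. Energies are in units of $k_B\times$ nK.

| | ⁸⁷Rb | ¹³³Cs |
|---|---|---|
| Scattering length ($a_0$) | 100 | 220 |
| $\epsilon_i$ | 27.54 | 18.01 |
| $g_i\rho_0$ | 11.1 | 16.0 |
| $g_{12}\rho_0$ | 59.4 | 59.4 |

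**Theorem 1.** *For the parameters of Table 1, the densities*

$$
\rho_1=\rho_0e^{5(G-3/2)},\qquad\rho_2=\rho_0e^{5(-G-3/2)}
$$

*are those of the unique ground state for their atom numbers, in every box, in the potentials*

$$
V_{1,2}=\epsilon_{1,2}\Big(\tfrac{25}4|\nabla G|^2\mp5G\Big)-g_{1,2}\,\rho_{1,2}-g_{12}\,\rho_{2,1}.
$$

*This state has $f_1=f_2>0.13$ and $L_1=L_2<10^{-4}$.*

*Proof.* The potentials are those of Eq. (3) with $\mu_i=0$. We verify (4) using only $18\le\epsilon_i\le27.6$, $g_i\rho_0\ge11$ and $g_{12}\rho_0\le60$. The argument for Cs then follows from that for Rb by inversion.

Take $w_1=1+e^{-3G}/10$. After division by $\rho_1w_1$, and by (5), it is enough to show

$$
\frac{3\epsilon_1\,b(G)}{1+10e^{3G}}+5.5\,e^{5(G-3/2)}>120\,e^{-5(G+3/2)},\qquad b(G)=2(2-G^2)_+-2G .
$$

There are four ranges.

* For $-\frac32\le G\le0$, we have $b\ge2\sqrt2$, so $3\epsilon_1b>152$. The function $120e^{-5(G+3/2)}(1+10e^{3G})$ is decreasing and starts below 134.
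* For $0\le G\le\frac12$, we have $b\ge2.5$. The first term exceeds 2.9, and the right side is below 0.07.
* For $\frac12\le G\le1$, we have $b\ge0$. The second term exceeds 0.037, and the right side is below 0.006.
* For $1\le G\le\frac32$, we have $b\ge-7(G-1)$. The first term is at least $-58(G-1)e^{-3G}>-0.36$. The second exceeds 0.45, and the right side is below 0.001.

Lemma 1 now gives uniqueness.

Next let $Z=\langle e^{5G}\rangle=\langle e^{-5G}\rangle$. Then $L_1=L_2=Z^{-2}$, and $Z=\sum_kt_k$ with $t_k=25^k\langle G^{2k}\rangle/(2k)!$. Direct averaging gives $\langle G^2\rangle=3/4$ and $\langle G^4\rangle=63/64$, so $36.0<t_0+t_1+t_2<36.1$ and $t_2=25.63\ldots$

Integration by parts gives $2\langle G^{2k+2}\rangle=(2k+1)\langle G^{2k}|\nabla G|^2\rangle$. Together with (5), this yields

$$
\frac{25}{(2k+3)(k+1)}\le\frac{t_{k+1}}{t_k}\le\frac{225}{4(4k+5)(k+1)} .
$$

The terms $t_3,\dots,t_8$ are thus at least $30.5,\ 21.1,\ 9.6,\ 3.0,\ 0.7,\ 0.13$ and at most $37.0,\ 30.6,\ 16.4,\ 6.2,\ 1.8,\ 0.4$. The remaining terms sum to less than 0.1. Hence $101<Z<129$, and $L_i<10^{-4}$. Finally, Lemma 2 gives

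$$
f_i\ge\frac{e^{5\sqrt2}-e^{1/2}}{22\pi Z}>0.13 .\qquad∎
$$

This state is robust. The proof of Lemma 1 shows that the Hessian of $F$ on real perturbations is positive definite. By the implicit function theorem, the state continues under small smooth periodic changes of $V_i$ and small changes of $\mu_i$. The strict inequalities above then persist.

A tailored potential is not needed at large period. A purely sinusoidal lattice that attracts one species and repels the other is enough.

**Theorem 2.** *Fix $A_1,A_2>0$ and arbitrary repulsive couplings. Let $V_1=-A_1G$, $V_2=A_2G$ and $\mu_i=-A_i/2$. Put $\delta=\max_i\sqrt{\epsilon_i/A_i}$, which is proportional to $1/d$. For all sufficiently large $d$, independently of the box, every minimizer of $F$ satisfies*

$$
f_1,f_2>0.16,\qquad L_1,L_2<e^{-0.31/\delta}.
$$

*The mean densities tend to positive limits as $d\to\infty$.*

A minimizer of $F$ is a ground state for its own atom numbers, and every ground state with these numbers minimizes $F$.

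*Proof.* Minimizers exist because $F$ is coercive, and their moduli are minimizers too. Write $|\psi_i|=\sqrt{A_i/g_i}\,y_i$ and $\delta_i^2=\epsilon_i/A_i$. Then

$$
-\delta_1^2\Delta y_1+\big(\tfrac12-G+y_1^2+b_1y_2^2\big)y_1=0,\qquad b_1=\frac{g_{12}A_2}{g_2A_1},\tag{6}
$$

and $y_2$ obeys the analogous equation with $-G$.

*Upper bound.* Choose $\lambda>0$ with $2\lambda\delta^2\le1$ and $\beta=\frac12-3\delta^2\lambda^2\ge0$. Define $Y>0$ by

$$
Y^2=\frac1{2\lambda}e^{2\lambda(G-\beta)-1}\ge(G-\beta)_+ .
$$

By (5),

$$
-\delta_1^2\frac{\Delta Y}Y+\tfrac12-G+Y^2\ge\beta-(1-2\lambda\delta_1^2)G+Y^2\ge0 .
$$

If $y_1/Y$ had a maximum greater than 1, this would contradict (6) at that point. So $y_1\le Y$, and the same holds for $y_2$ with $-G$.

The choice $\lambda=1/(3\sqrt2\,\delta)$ gives $\beta=1/3$ and

$$
y_1^2y_2^2\le(2e\lambda)^{-2}e^{-4/(9\sqrt2\,\delta)} .\tag{7}
$$

It also shows that $y_2\to0$ uniformly on $\{G\ge0\}$.

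For a second bound, fix $\eta\in(0,1)$. At a given point let $t=\max(G-\frac12,\eta)$, and choose $\lambda=1/(2t)$. For small $\delta$ this gives $y_1^2\le t\,e^{3\delta^2/(4\eta^3)}$. Hence $y_1^2\le(G-\frac12)_++o(1)$ uniformly.

*Lower bound.* Take a point $\mathbf r_0$ with $G>\frac12$, and the ball of radius $\sqrt\delta$ around it. On this ball,

$$
G-\tfrac12-b_1y_2^2\ge m:=G(\mathbf r_0)-\tfrac12-o(1),
$$

with an error that is uniform in $\mathbf r_0$ and in the box. Let $s$ be the first Dirichlet eigenfunction of the ball, normalized by $s(\mathbf r_0)=\max s=1$. Its eigenvalue is $\pi^2/\delta$.

Suppose $m>\pi^2\delta$. Then $y_1$ cannot vanish identically, since adding a small multiple of $s$ would lower $F$. The strong maximum principle gives $y_1>0$. Let $t$ be the largest number with $ts\le y_1$ on the ball. At an interior point of contact, Eq. (6) gives $m-y_1^2\le\pi^2\delta$. At that point $y_1\le t\le y_1(\mathbf r_0)$. So $y_1(\mathbf r_0)^2\ge m-\pi^2\delta$, which is also trivially true if $m\le\pi^2\delta$.

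We have shown that $y_{1,2}^2=(\pm G-\frac12)_++o(1)$ uniformly. The mean densities therefore have positive limits, and (7) gives the loss bound because $4/(9\sqrt2)>0.31$. The symmetry of $G$ and the inequality $(|G|-\frac12)_+\le G^2/2$ give $\langle(G-\frac12)_+\rangle\le3/16$. By Lemma 2,

$$
f_i\ge\frac{(\sqrt2-1/2)^2}{8.8\pi}\cdot\frac{16}3-o(1)>0.16 .\qquad∎
$$

## 4 Interspecies collisional loss

We now ask how well any geometry can do. In this section the densities are periodic, bounded, and bounded away from zero. Define

$$
\rho_*=\sup(\rho_1+\rho_2),\qquad u_i=\rho_i/\rho_*,\qquad\alpha_i=\langle u_i\rangle,\qquad\alpha=\alpha_1+\alpha_2 .
$$

The total density is uniform exactly when $\alpha=1$. We use $f=\min(f_1,f_2)$ and the weighted loss

$$
L=\frac{\alpha_1L_1+\alpha_2L_2}\alpha=\frac{\langle u_1u_2(u_1+u_2)\rangle}{\alpha\,\alpha_1\alpha_2}.
$$

**Theorem 3.**

*(a) If the densities depend on one coordinate, then $L_1\ge f_2$ and $L_2\ge f_1$, with equality exactly when $\rho_1\rho_2$ is constant. If they have the product form $a(x)b(y)c(z)$, then $L_1\ge f_2^3$ and $L_2\ge f_1^3$.*

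*(b) If they depend on two coordinates, then $L\ge\tau^{C/\tau}$, where $\tau=\alpha_1\alpha_2f^2/4$ and $C$ is an absolute constant.*

*(c) In general,*

$$
L\ge3f-2-\frac{5(1-\alpha)}{4\alpha_1\alpha_2}.
$$

*Proof of (a).* The Cauchy-Schwarz inequality gives $n_1^2\le\langle\rho_1^2\rho_2\rangle\langle1/\rho_2\rangle$, with equality exactly when $\rho_1\rho_2$ is constant. Thus $L_1\ge1/(n_2\langle1/\rho_2\rangle)$. For layers, the right side is Leggett's expression [11] for $f_2$, obtained by solving (1) in one variable. For a product density it equals $f_2(\mathbf e_x)f_2(\mathbf e_y)f_2(\mathbf e_z)$. The same argument applies to $L_2$.

*Proof of (b).* We combine Keller's duality [16] with Meyers' integrability argument [17]. Let $\sigma=u_1+\tau$, noting that $\tau\le1/16$. Let $\mathbf E=\mathbf e_x+\nabla\theta$ minimize $\langle\sigma|\mathbf E|^2\rangle$ in the plane, and put $\mathbf j=\sigma\mathbf E$ and $\mathbf J=\langle\mathbf j\rangle$. Then

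$$
|\mathbf J|\ge J_x=\langle\sigma|\mathbf E|^2\rangle\ge\alpha_1f .
$$

The current $\mathbf j$ is divergence-free, so its rotation by 90° is curl-free. Using the rotated current in (1) for Cs gives

$$
\alpha_2f|\mathbf J|^2\le\langle u_2|\mathbf j|^2\rangle .
$$

Let $B=\{u_1u_2>\tau\}$, with area fraction $|B|$. Outside $B$ we have $u_2\sigma\le2\tau$. That region contributes at most $2\tau|\mathbf J|\le\alpha_2f|\mathbf J|^2/2$ to the right side. Inside $B$ we have $u_2\sigma^2\le2$. Consequently

$$
\langle1_B|\mathbf E|^2\rangle\ge\alpha_2f|\mathbf J|^2/4\ge\tau\alpha_1f\ge4\tau^2 .
$$

Let $P$ be the orthogonal projection onto periodic gradients. It has norm 1 on $L^2$ and is bounded on $L^4$, being composed of Riesz transforms. By interpolation, its norm on $L^p$ is at most $1+\tau/2$ when $1/p=1/2-c\tau$, for an absolute constant $c>0$.

The field satisfies $\mathbf E=\mathbf e_x+P(k\mathbf E)$, where $k=1-\sigma/(1+\tau)$ lies in $[0,1/(1+\tau)]$. The Neumann series gives $\|\mathbf E\|_p\le2(1+\tau)/\tau\le3/\tau$. By Hölder's inequality,

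$$
4\tau^2\le9\tau^{-2}|B|^{2c\tau},
$$

so $|B|\ge\tau^{5/(2c\tau)}$. Since $L\ge\tau^2|B|$, the claim follows.

*Proof of (c).* The trial fields are of the type used for cross-property bounds [8,10]. Let $h=u_1/\alpha_1-u_2/\alpha_2$, and solve $\Delta\chi=h$ periodically. In direction $\mathbf e_k$, use $\theta=-\alpha_1\partial_k\chi$ for Rb and $\theta=\alpha_2\partial_k\chi$ for Cs in (1). Summing over $k$ and dividing by $\alpha_i^2$ gives

$$
\frac{3f}{\alpha_i}\le\frac3{\alpha_i}\mp\frac2{\alpha_i}\langle u_ih\rangle+\langle u_i|D^2\chi|^2\rangle ,
$$

with the upper sign for Rb. Add the two inequalities, using $u_1+u_2\le1$ and $\langle|D^2\chi|^2\rangle=\langle h^2\rangle$. With $A=\alpha_1^{-1}+\alpha_2^{-1}$, we obtain

$$
3(1-f)A\ge\langle h^2\rangle .
$$

Let $\nu=1-u_1-u_2\ge0$, so that $\langle\nu\rangle=1-\alpha$ and $u_i^2=u_i-u_1u_2-u_i\nu$. Then

$$
\langle h^2\rangle=A-A^2\langle u_1u_2\rangle-\big\langle\nu\,(u_1/\alpha_1^2+u_2/\alpha_2^2)\big\rangle\ge A-A^2\langle u_1u_2\rangle-A^2(1-\alpha).
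$$

Moreover,

$$
A\langle u_1u_2\rangle=\alpha^2L+A\langle u_1u_2\nu\rangle\le L+A(1-\alpha)/4 .
$$

Combining these inequalities with $A\le1/(\alpha_1\alpha_2)$ proves (c). ∎

At equal superfluid fractions, the state of Theorem 1 thus has a relative loss more than 1300 times below that of any layered mixture, and more than 20 times below that of any product-form mixture. The behavior in Theorem 2, vanishing loss at fixed superfluid fraction and density contrast, is impossible with layers or columns.

At uniform total density, part (c) reads $L\ge3f-2$. This bound is optimal for every composition.

**Theorem 4.** *Fix $\alpha_1,\alpha_2>0$ with $\alpha_1+\alpha_2=1$, and let $0<\ell<1$ and $\eta>0$. There are smooth positive densities with these fractions and uniform total density such that*

$$
L_1,L_2<\ell+\eta,\qquad f_1,f_2>\frac{2+\ell}3-\eta .
$$

*If $\ell+\eta<\min(g_1\alpha_1/\alpha_2,\ g_2\alpha_2/\alpha_1)/(4g_{12})$ and $\rho_*d^2$ is small enough, they form the unique ground state in the potentials (3), in every box.*

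*Proof.* Choose $p<\min(\alpha_1,\alpha_2)$ with $p(1-p)=\ell\alpha_1\alpha_2$. Let $u_1=1-u_2$ take the values $p$ and $1-p$ in parallel layers, with thicknesses chosen so that $\langle u_1\rangle=\alpha_1$. Then $u_1u_2=\ell\alpha_1\alpha_2$ everywhere, and $L_1=L_2=\ell$. For both species, the superfluid fraction is $\ell$ across the layers and 1 along them.

We make this structure isotropic by Schulgasser's construction [18]. We use the following standard homogenization result for uniformly positive, bounded coefficients [19,20]. Fine lamination of diagonal tensors along a coordinate axis gives their harmonic mean along that axis and their arithmetic mean across it. This holds separately in each region of the cell, and the minimum in (1) converges to that of the limiting medium.

In the half cell $0<x<\pi$, stack slabs along $z$. Fill two thirds of them with layers normal to $y$, and one third with layers normal to $x$. For both species the limiting tensor is

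$$
\tfrac23\,\mathrm{diag}(1,\ell,1)+\tfrac13\,\mathrm{diag}(\ell,1,1)=\mathrm{diag}\Big(\frac{2+\ell}3,\frac{1+2\ell}3,1\Big).
$$

In the other half cell, exchange $y$ and $z$. The two halves have equal $xx$ entries, so their combination is their arithmetic mean, which is $(2+\ell)/3$ times the identity.

Choose the slabs thin enough, and then the layers thinner still, with a whole number of periods along each layer normal. This comes arbitrarily close to the limit and preserves the mean densities. Convolution with a narrow smooth kernel preserves the means and the bounds $p\le u_i\le1-p$. It changes $f_i$ and $L_i$ arbitrarily little. This proves the first statement.

For the second, note that $\langle u_i^2\rangle\ge\alpha_i^2$ and $\langle u_1u_2\rangle=\alpha_1\alpha_2L$. The hypothesis on $\ell+\eta$ therefore gives $\langle q_i\rangle>0$. Solve $\nabla\cdot(\rho_i\nabla\omega_i)=q_i-\langle q_i\rangle$ with $\langle\omega_i\rangle=0$, and set $w_i=1+\omega_i/\epsilon_i$. The left side of (4) becomes $\langle q_i\rangle+q_i\omega_i/\epsilon_i$. Since $\omega_i/\epsilon_i$ is proportional to $\rho_*d^2$, both this expression and $w_i$ are positive when $\rho_*d^2$ is small. Lemma 1 applies. ∎

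Among profiles of uniform total density with superfluid fractions at least $f<1$, the infimum of $L$ is therefore exactly

$$
\boxed{\inf L=\max(0,\,3f-2).}
$$

Now take $\ell$ small and $\eta<\ell/3$. For arbitrarily strong interspecies repulsion, there are unique ground states with $f_1,f_2>2/3$ and arbitrarily small interspecies loss. At uniform total density, $2/3$ cannot be replaced by any larger number.

## 5 Towards an interpenetrating Rb-Cs quantum gas

In Theorem 1, the mean density of each species is $n=\rho_0Ze^{-15/2}$, between $1.6$ and $2.2\times10^{12}\ \mathrm{cm^{-3}}$. The peak densities are below those of Ref. [1]. As a conservative input, we take $K_1=K_2=K=3\times10^{-25}\ \mathrm{cm^6\,s^{-1}}$, the largest value estimated in Ref. [2]. The interspecies loss rate per atom, $3Kn^2L$, is then below $5\times10^{-4}\ \mathrm{s^{-1}}$. A uniform mixture of the same mean density would decay at more than $2\ \mathrm{s^{-1}}$, and the background-gas loss rate in Ref. [1] was about $0.13\ \mathrm{s^{-1}}$. Within the model, interspecies recombination no longer limits the lifetime, and no interspecies Feshbach resonance is needed.

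The function $G$ is a sum of six standing waves of equal wave number. Light near 820 nm, already used in Ref. [1], gives Rb and Cs potentials of opposite sign, as Theorem 2 requires. Theorem 1 needs additional spatial harmonics and separate control of the two potentials. The multiscale profiles of Theorem 4 establish the optimum but would be much harder to make.

Several questions lie outside our proofs. We have not treated loading, finite temperature, photon scattering or quantum fluctuations. At $d=2$ µm, the interspecies scattering length is comparable to the shortest decay length of the densities, so corrections to the contact model may change the numerical factors. They can be reduced by increasing $d$ at fixed $\rho_0d^2$, which leaves Theorem 1 unchanged.

The two condensates interpenetrate on the scale of the lattice period while their pointwise overlap stays small. Forming RbCs molecules would need a further merging step, over a fraction of that period.
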